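\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eqd}{\stackrel{D}{=}}
\newcommand{\PHT}{\operatorname{PHT}}
\newcommand{\Facets}{\operatorname{Facets}}
\newcommand{\conv}{\operatorname{conv}}

\title{Geometry of iteration infinitely divisible tessellations:\\
L\'evy measures and connection with Poisson superpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
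\maketitle

\begin{abstract}
Schreiber and Th\"ale proved that a tessellation generated by recursive hyperplane splitting has the cell intensity measure of a Poisson hyperplane tessellation, and asked whether every iteration infinitely divisible tessellation is generated in this way. We show that the answer is negative and give a L\'evy--Khintchine representation of all such tessellations, without stationarity or moment assumptions. It attaches to each of them a Poisson superposition of tessellations, to which the identities for cells and maximal polytopes extend. The cell identity is moreover the equality case of an inequality that holds precisely for the supermodular functionals. This yields comparisons in convex order and for extreme cells, which are new also for STIT tessellations.
\end{abstract}

\section{Introduction}

Infinitely divisible laws are usually understood through their L\'evy measures. For sums of random variables this is the L\'evy--Khintchine formula. For unions of random closed sets it is Matheron's representation by a set of fixed points and a Poisson family of closed sets \cite{Matheron}. This paper treats the corresponding problem for the iteration of tessellations, and the comparison with Poisson models that results from it.

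To iterate two random tessellations, one subdivides every cell of the first by its own independent copy of the second. Nagel and Weiss \cite{NW03,NW05} introduced the stationary tessellations that are stable under this operation, the STIT tessellations. They constructed them by letting cells split independently along hyperplanes governed by a translation-invariant measure $\Lambda$. Schreiber and Th\"ale \cite{ST} noted that any non-atomic locally finite $\Lambda$ produces an iteration infinitely divisible tessellation $Y(\Lambda)$. They proved that $Y(\Lambda)$ has the same cell intensity measure as the Poisson hyperplane tessellation $\PHT(\Lambda)$, and they expressed the maximal polytopes of $Y(\Lambda)$ through mixtures of Poisson faces. They left open whether all iteration infinitely divisible tessellations have the form $Y(\Lambda)$, see \cite[Section~3]{ST}.

This connection has since been refined by a Mecke-type formula with joint birth times \cite{NNTW}, transferred to the sphere \cite{HT19,HT26} and applied to random forests \cite{OT}. Beyond expectations of sums, the two models have been compared by calculating particular second-order quantities \cite{RT,ST2}, and the discussion in \cite{MN} suggests such comparisons as a source of conjectures on variances. Nagel and Biehler \cite{NB} characterized STIT tessellations by spatial consistency within a class of cell division processes. In all these works a cell is divided by one hyperplane or hypersphere at a time. To our knowledge, neither the question above nor a general stochastic ordering of the two models has been settled.

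We strengthen the results of \cite{ST} in both their range and their conclusion. Theorem~\ref{thmLK} in Section~\ref{secLK} shows that every iteration infinitely divisible tessellation $Y$ is given by a deterministic part and a unique L\'evy measure on the space of \emph{tessellations}. This measure need not be concentrated on hyperplanes, even when $Y$ is stationary and isotropic. Superposing a Poisson family of tessellations with this intensity gives a second tessellation $Z$. In Section~\ref{secINT} we extend the cell and facet identities of \cite{ST} to $Y$ and $Z$, and show that the original cell identity characterizes the tessellations $Y(\Lambda)$. In Section~\ref{secORD} we prove that $\E f(Y)\le\E f(Z)$ for all non-negative supermodular $f$, and that this class cannot be enlarged. For example, the number of cells and the total intrinsic volumes of a STIT tessellation in a window are dominated in convex order by their Poisson counterparts. Section~\ref{secTYP} treats typical maximal polytopes, whose birth times now follow a finite mixture of beta distributions. Sections~\ref{secIT} and~\ref{secMARKOV} contain the definitions and the construction.

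Several ideas come from elsewhere. Splitting the blocks of a partition according to a measure on partitions is the mechanism of Bertoin's homogeneous fragmentations \cite{Bertoin}. Passing from infinite divisibility to a Markov semigroup is modelled on Kingman's embedding theorem for non-singular stochastic matrices \cite{Kingman}. Ordering two Markov processes through their generators is a standard technique, see \cite[Chapter~5]{MS}.

\section{Iteration and superposition}\label{secIT}

A \emph{domain} is a closed convex subset of $\R^d$ with interior points, and a \emph{window} is a compact domain. A \emph{tessellation} of a domain $D$ is a locally finite family of domains, its cells, with pairwise disjoint interiors and union $D$. We admit unbounded cells and the trivial tessellation $\{D\}$. A hyperplane is identified with the tessellation formed by its two half-spaces.

The space $\T(D)$ of tessellations of $D$ carries the usual standard Borel structure derived from the Fell topology. We use the measurability of the elementary operations below without comment, cf.\ \cite{SW,HT19}. Let $B_n$ be the ball of radius $n$ around an interior point of $D$. A tessellation of $D$ amounts to a consistent sequence of tessellations of the windows $D\cap B_n$. By Kolmogorov's theorem, consistent finite measures on the spaces $\T(D\cap B_n)$ therefore extend uniquely to $\T(D)$.

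For $y\in\T(D)$ let $N(y)$ be the number of cells and $\partial y$ the set of points lying in at least two cells. For a domain $K\subset D$, the restriction $y|K$ consists of those sets $c\cap K$, $c\in y$, that have interior points. We say that $y$ \emph{splits} $K$ if no cell of $y$ contains $K$, and write $[K]$ for the set of tessellations splitting $K$. For a cell $c\in y$ and a tessellation $T$ of $D$ or of a larger domain, put
\[
y\vee_c T:=(y\setminus\{c\})\cup T|c,\qquad y\vee T:=\bigcup_{c\in y}T|c .
\]
The latter is the \emph{superposition} of $y$ and $T$. We say that $y'\in\T(D)$ \emph{refines} $y$ if $y\vee y'=y'$.

The \emph{iteration} of two random tessellations $X$ and $X'$ of $D$ is
\[
X\boxplus X':=\bigcup_{c\in X}X'(c)|c,
\]
where the $X'(c)$ are independent copies of $X'$, independent of $X$. On the level of distributions, iteration is associative and commutes with restriction. With $p_X(K):=\Prob(X\notin[K])$ we have
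\begin{equation}\label{eqMULT}
p_{X\boxplus X'}(K)=p_X(K)\,p_{X'}(K)
\end{equation}
for all windows $K\subset D$. As in \cite{ST}, a random tessellation $Y$ of $D$ is \emph{iteration infinitely divisible} if for every window $W\subset D$ and every $m\ge2$ there is a random tessellation $X_m$ of $W$ with $X_m^{\boxplus m}\eqd Y|W$. We call $X_m$ an $m$th root. No consistency of the roots in $W$ or $m$ is assumed.

A measure $\nu$ on the non-trivial tessellations of $D$ is \emph{locally finite} if $\nu([W])<\infty$ for all windows $W\subset D$. Let $\eta$ be a Poisson process with such an intensity measure. Only finitely many of its members split a given window, so the \emph{Poisson superposition}
\[
Z(\nu):=\bigvee_{T\in\eta}T
\]
is a tessellation of $D$, and $p_{Z(\nu)}(K)=e^{-\nu([K])}$. We write $Z(\nu,W):=Z(\nu)|W$. If $\Lambda$ is concentrated on hyperplanes, then $Z(\Lambda)=\PHT(\Lambda)$. We shall use the Mecke formula \cite[Chapter~4]{LP}: for measurable $g\ge0$,
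\begin{equation}\label{eqMECKE}
\E\sum_{T_1,\dots,T_j\in\eta}^{\ne}g\Bigl(T_1,\dots,T_j;\eta-\sum_i\delta_{T_i}\Bigr)
=\int\E\,g(T_1,\dots,T_j;\eta)\,\nu^j(\dd(T_1,\dots,T_j)).
\end{equation}

\section{The Markovian construction}\label{secMARKOV}

Fix a locally finite $\nu$ and a window $W\subset D$, and put $\lambda:=\nu([W])$. Start from a tessellation of $W$ and give every cell an independent clock of rate $\lambda$. When the clock of $c$ rings, draw $T$ from $\nu(\cdot\cap[W])/\lambda$ and replace $c$ by the cells of $T|c$, which receive new clocks. If $T\notin[c]$, the tessellation does not change. This is a jump process with generator
\begin{equation}\label{eqGEN}
\LL f(y)=\sum_{c\in y}\int_{[W]}\bigl[f(y\vee_cT)-f(y)\bigr]\,\nu(\dd T).
\end{equation}
It is defined until the rings accumulate, which happens exactly when the number of cells tends to infinity in finite time. We then say that it \emph{explodes}. Its state at time $t$, when started from $\{W\}$, is denoted by $Y(t\nu,W)$. We call $\nu$ a \emph{L\'evy measure} on $D$ if it is locally finite and, for every window $W\subset D$, the process started from $\{W\}$ almost surely does not explode. For hyperplane measures this is the construction of \cite{NW05,ST}, and its basic properties carry over.

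\begin{proposition}\label{propCONS}
Suppose that the process started from $\{W\}$ almost surely does not explode up to time $1$. Then it almost surely never explodes, in any window $V\subset W$ and from any initial state. Moreover, $Y(t\nu,W)|V\eqd Y(t\nu,V)$, and the process started from $y\in\T(W)$ has at time $t$ the law of $y\boxplus Y(t\nu,W)$.
\end{proposition}

\begin{proof}
The restriction $(y\vee_cT)|V$ equals $(y|V)\vee_{c\cap V}T$ if $c\cap V$ has interior points, and equals $y|V$ otherwise. In the restricted process each cell is thus split by $T$ at rate $\nu(\dd T)$, whatever happens outside $V$. So the restriction is the process in $V$, for as long as the process in $W$ exists. In particular the process started from $\{V\}$ does not explode up to time $1$.

The process started from any $y$ consists of independent processes in the finitely many cells of $y$. Hence it does not explode up to time $1$ either, and by the Markov property it never does. Both distributional identities follow from these two descriptions.
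\end{proof}

For a L\'evy measure $\nu$ there is therefore a random tessellation $Y(t\nu)$ of $D$ with restrictions $Y(t\nu,W)$. It satisfies
\begin{equation}\label{eqSEMI}
Y(s\nu)\boxplus Y(t\nu)\eqd Y((s+t)\nu),\qquad p_{Y(\nu)}(K)=e^{-\nu([K])},
\end{equation}
and so it is iteration infinitely divisible. When cell counts have finite means, the definition of a L\'evy measure becomes explicit.

\begin{proposition}\label{propMEAN}
A measure $\nu$ on the non-trivial tessellations of $D$ is a L\'evy measure with $\E N(Y(\nu,W))<\infty$ for all windows $W\subset D$ if and only if
\begin{equation}\label{eqMEAN}
\int_{[W]}N(T|W)\,\nu(\dd T)<\infty\qquad\text{for all windows }W\subset D.
\end{equation}
\end{proposition}

\begin{proof}
Condition (\ref{eqMEAN}) implies local finiteness. Since $N(T|c)\le N(T|W)$, the number of cells is dominated by a Markov branching process in which each individual is replaced at rate $\lambda$ by $N(T|W)$ individuals. Under (\ref{eqMEAN}) this process has finite mean at all times. Conversely, if $\lambda>0$, the first ring alone shows that $\E N(Y(\nu,W))$ is at least $(1-e^{-\lambda})/\lambda$ times the integral in (\ref{eqMEAN}).
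\end{proof}

In particular, every locally finite hyperplane measure is a L\'evy measure.

\begin{remark}\label{remEXPL}
Local finiteness alone does not suffice. Let $T_n$, $n\ge1$, divide $\R^d$ into slabs along the hyperplanes $x_1\in2^{-n(n+1)}\mathbb{Z}$, let $\nu=\sum_n2^{-n}\delta_{T_n}$ and $W=[0,1]^d$. A split by $T_k$ creates at least $4^k$ cells, and each of them is split at rate $2^{-k}$ by some $T_l$ with $l>k$. The first of these splits occurs after a mean time of at most $2^{-k}$. Following it and repeating the argument gives infinitely many splits in a total mean time of at most $2$. We do not have an explicit criterion for explosion when (\ref{eqMEAN}) fails.
\end{remark}

\section{The L\'evy--Khintchine representation}\label{secLK}

A deterministic tessellation $y$ satisfies $y\boxplus y=y$, so the general representation must allow for a fixed part. Apart from this, the construction above exhausts all possibilities.

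\begin{theorem}\label{thmLK}
A random tessellation $Y$ of a domain $D$ is iteration infinitely divisible if and only if there are a deterministic tessellation $y_0$ of $D$ and L\'evy measures $\nu_C$ on the cells $C\in y_0$ with the following properties: $Y$ almost surely refines $y_0$, the restrictions $Y|C$ are independent, and
\[
Y|C\eqd Y(\nu_C),\qquad C\in y_0 .
\]
The law of $Y$ determines $y_0$ and the measures $\nu_C$. If $D=\R^d$ and $Y$ is stationary, then $y_0$ is trivial and the L\'evy measure is translation-invariant.
\end{theorem}

The proof rests on two propositions. The first isolates the fixed part. Call a window $K$ \emph{free} if $p_Y(K)>0$. Every window contained in a free window is free.

\begin{proposition}\label{propFIX}
If $Y$ is iteration infinitely divisible, there is a tessellation $y_0$ of $D$ such that a window is free if and only if it lies in a cell of $y_0$. Almost surely $Y$ refines $y_0$, and its restrictions to the cells of $y_0$ are independent.
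\end{proposition}

\begin{proof}
Fix a window $W\subset D$ and roots $X_m$ of $Y|W$. By (\ref{eqMULT}), $p_{X_m}(K)=p_Y(K)^{1/m}$ for all windows $K\subset W$. Thus $X_m$ almost surely splits a given window that is not free, whereas it splits a given free window with probability tending to $0$ as $m\to\infty$.

We first show that almost surely all cells of $Y|W$ are free. Realize $Y|W$ as the last of the successive iterates $S_0=\{W\}$, $S_j=S_{j-1}\boxplus X_m$, $j\le m$. If a cell of $S_m$ is not free, then neither are the cells of $S_0,\dots,S_{m-1}$ containing it. Almost surely each of these was split in the following step, so that $N(S_m)>m$. The probability that $Y|W$ has a cell that is not free is therefore at most $\Prob(N(Y|W)>m)$, which tends to $0$.

Next, let $K,K'\subset W$ be free windows which overlap, that is, have a common interior point. For large $m$, with positive probability $X_m$ splits neither of them. They then lie in the same cell, which also contains their convex hull. Hence $\conv(K\cup K')$ is free.

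By the first step there are tessellations of $W$ into free cells. Choose one, $y^W$, with the smallest number of cells. Suppose that a free window $K\subset W$ lies in no cell of $y^W$, so that it overlaps at least two. As long as some cell $c$ overlaps $K$ without being contained in it, replace $K$ by $\conv(K\cup c)$. After finitely many steps we have a free window that is a union of at least two cells of $y^W$. Merging these cells contradicts minimality. So the free windows in $W$ are exactly the windows lying in a cell of $y^W$. This property determines $y^W$. The $y^W$ are thus consistent under restriction and define $y_0$.

A tessellation of $W$ that does not refine $y^W$ has a cell containing a non-free window that is a polytope with rational vertices. There are only countably many such polytopes, so $Y|W$ and all $X_m$ refine $y^W$ almost surely. Consequently,
\[
\Prob(X_m\ne y^W)\le\sum_{c\in y^W}\bigl(1-p_Y(c)^{1/m}\bigr)\longrightarrow0 .
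\]
Hence $y^W\boxplus X_m^{\boxplus(m-1)}$ converges in total variation to $Y|W$. Its restrictions to the cells of $y^W$ are independent, and independence passes to the limit. As $W$ was arbitrary, the proof is complete.
\end{proof}

The second proposition recovers the L\'evy measure in a free window. The point is that iteration acts as a triangular operator with positive diagonal, which forces all its roots to be principal roots.

\begin{proposition}\label{propLOG}
Let $Y$ be a random tessellation of a window $W$ with $p_Y(W)=e^{-\lambda}>0$ and with roots $X_m$ of all orders. Then the measures $\nu_m:=m\,\Prob(X_m\in\cdot\cap[W])$ converge in total variation to a finite measure $\nu$ that depends only on the law of $Y$. It is a L\'evy measure on $W$, and $Y\eqd Y(\nu)$.
\end{proposition}

\begin{proof}
For a random tessellation $X$ of $W$ put $P_Xf(y):=\E f(y\boxplus X)$, so that $P_{X\boxplus X'}=P_XP_{X'}$. Let $\B_n$ be the Banach space of bounded measurable complex functions on $\T(W)$ that vanish on $\{N>n\}$, with the supremum norm. In particular $\B_0=\{0\}$.

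A proper refinement has more cells. On $\B_n$ we can therefore write $P_X=U+R$, where $U$ is multiplication by $\Prob(y\boxplus X=y)=\prod_{c\in y}p_X(c)$, and $R$ maps $\B_k$ into $\B_{k-1}$ for every $k\le n$. On $\{N\le n\}$ the multiplier takes values in $J:=[p_X(W)^n,1]$. For complex $z\notin J$ the operator $(z-U)^{-1}R$ is nilpotent, so
\[
z-P_X=(z-U)\bigl(I-(z-U)^{-1}R\bigr)
\]
is invertible. The spectra of $P_Y$ and $P_{X_m}$ on $\B_n$ are thus compact subsets of $(0,1]$. The principal logarithm satisfies $\log z^m=m\log z$ near this interval. The composition rule of the holomorphic functional calculus \cite[Section~VII.3]{DS} gives
\[
A:=\log P_Y=\log(P_{X_m}^m)=m\log P_{X_m}.
\]
Here $A$ is a bounded operator on $\B_n$ that depends only on the law of $Y$. Hence $P_{X_m}=e^{A/m}$, and
\begin{equation}\label{eqLOG}
m(P_{X_m}-I)\longrightarrow A\qquad\text{in operator norm on }\B_n .
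\end{equation}

For measurable $G\subset\{2\le N\le n\}$ we have $\nu_m(G)=m(P_{X_m}-I)\mathbf 1_G(\{W\})$. By (\ref{eqLOG}) this converges to $A\mathbf 1_G(\{W\})$, uniformly in $G$. To control large $N$, decompose $X_m^{\boxplus m}$ according to the first factor that splits $W$. This gives
\[
\Prob(N(Y)>n)\ge\sum_{j=0}^{m-1}e^{-\lambda j/m}\,\Prob(N(X_m)>n)\ge e^{-\lambda}\nu_m(N>n).
\]
So $\sup_m\nu_m(N>n)\to0$ as $n\to\infty$. It follows that $\nu_m$ converges in total variation to a measure $\nu$, of total mass $\lambda$ and depending only on the law of $Y$.

Let $f\in\B_n$ with $|f|\le1$, let $N(y)=k\le n$, and put $q:=\Prob(X_m\in[W])\le\lambda/m$. Distinguish whether none, exactly one or at least two of the $k$ copies of $X_m$ in $y\boxplus X_m$ are non-trivial. We obtain
\[
m(P_{X_m}-I)f(y)=(1-q)^{k-1}\sum_{c\in y}\int\bigl[f(y\vee_cT)-f(y)\bigr]\nu_m(\dd T)+r_m,
\qquad|r_m|\le mn^2q^2 .
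\]
Letting $m\to\infty$ shows that $A$ is the operator $\LL$ in (\ref{eqGEN}). Thus $P_Y=e^{\LL}$ on $\B_n$.

The process driven by $\nu$ has bounded rates on $\{N\le n\}$ and never returns to this set after leaving it. Killed on leaving it, the process has the semigroup $e^{t\LL}$ on $\B_n$. Hence, for measurable $G\subset\{N\le n\}$,
\[
\Prob\bigl(\text{no explosion up to time }1,\ Y(\nu,W)\in G\bigr)=e^{\LL}\mathbf 1_G(\{W\})=\Prob(Y\in G).
\]
Since $N(Y)<\infty$, letting $n\to\infty$ shows that there is almost surely no explosion up to time $1$ and that $Y(\nu,W)\eqd Y$. By Proposition~\ref{propCONS}, $\nu$ is a L\'evy measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmLK}]
If $Y$ has the stated form, then by (\ref{eqSEMI}) the tessellation with data $y_0$ and $\nu_C/m$ is an $m$th root.

Conversely, let $Y$ be iteration infinitely divisible. Take $y_0$ from Proposition~\ref{propFIX} and fix $C\in y_0$. Every window $W\subset C$ is free, so Proposition~\ref{propLOG} provides a measure $\nu_W$ on $\T(W)$. Roots restrict to roots. For $V\subset W$, the measure $\nu_V$ is therefore the image of $\nu_W(\cdot\cap[V])$ under $T\mapsto T|V$. Let $W_n=C\cap B_n$, with balls centred in the interior of $C$, and put $[W_0]:=\varnothing$. For each $n\ge1$, the restrictions of the measures $\nu_{W_k}$, $k\ge n$, to $[W_n]\setminus[W_{n-1}]$ are finite and consistent, so they extend to $\T(C)$. The sum of these extensions over $n$ is a locally finite measure $\nu_C$ that induces $\nu_W$ in each window. It is a L\'evy measure, and $Y|C\eqd Y(\nu_C)$.

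For uniqueness, note that in any representation the free windows are those lying in a cell of $y_0$, by (\ref{eqSEMI}). This determines $y_0$. In a window $W\subset C$ the roots $Y(\nu_C/m,W)$ act on $\B_n$ as $e^{\LL/m}$. The limit in Proposition~\ref{propLOG} is thus the measure induced by $\nu_C$ in $W$, and these measures determine $\nu_C$. Finally, if $Y$ is stationary, uniqueness makes the data translation-invariant, and the only translation-invariant tessellation of $\R^d$ is the trivial one.
\end{proof}

This settles the question raised in \cite[Section~3]{ST}.

\begin{corollary}\label{corANSWER}
The map $\nu\mapsto Y(\nu)$ is a bijection from the translation-invariant measures satisfying (\ref{eqMEAN}) onto the laws of stationary iteration infinitely divisible tessellations of $\R^d$ with finite mean cell counts in windows. In every dimension, some of these tessellations are isotropic, have bounded cells, and do not have the law of $Y(\Lambda)$ for any locally finite hyperplane measure $\Lambda$.
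\end{corollary}

\begin{proof}
The first claim combines Theorem~\ref{thmLK} and Proposition~\ref{propMEAN}. For the second, let $\nu$ be the sum of a non-zero motion-invariant locally finite hyperplane measure and the law of a stationary Poisson--Voronoi tessellation. It is motion-invariant and satisfies (\ref{eqMEAN}). It is not concentrated on hyperplanes, so uniqueness rules out $Y(\nu)\eqd Y(\Lambda)$. The cells of $Z(\nu)$ are bounded because $Z(\nu)$ refines an isotropic Poisson hyperplane tessellation. By Theorem~\ref{thmCELL}(a) below, so are those of $Y(\nu)$.
\end{proof}

\section{Relationships for intensity measures}\label{secINT}

Let $Y$ be iteration infinitely divisible with data $y_0$ and $\nu_C$. Its \emph{Poisson companion} $Z$ is obtained by subdividing the cells $C\in y_0$ by independent tessellations $Z(\nu_C)$. The companion of $Y(\nu)$ is thus $Z(\nu)$, and that of $Y(\Lambda)$ is $\PHT(\Lambda)$. For a random tessellation $X$, let $\M^X:=\E\sum_{c\in X}\delta_c$ be its cell intensity measure.

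\begin{theorem}\label{thmCELL}
Let $Y$ be an iteration infinitely divisible tessellation of $D$ with companion $Z$.
\begin{enumerate}
\item[(a)] We have $\M^Y=\M^Z$, and $\M^{Y|W}=\M^{Z|W}$ for every window $W\subset D$.
\item[(b)] Let $D=\R^d$ and let $\Lambda$ be a locally finite hyperplane measure. Then $\M^Y=\M^{\PHT(\Lambda)}$ if and only if $Y\eqd Y(\Lambda)$.
\end{enumerate}
\end{theorem}

\begin{proof}
On the space of domains contained in $D$, consider the sets $\mathcal C_K:=\{c:c\supset K\}$ for windows $K\subset D$. They are stable under intersection, since $\mathcal C_K\cap\mathcal C_{K'}=\mathcal C_{\conv(K\cup K')}$. A domain hits an open set if and only if it contains a rational ball lying in that set. So the $\mathcal C_K$ generate the $\sigma$-field, and countably many of them cover the space. Two measures that are finite and equal on all $\mathcal C_K$ therefore coincide.

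At most one cell of a tessellation contains $K$, whence $\M^X(\mathcal C_K)=p_X(K)$. Both $p_Y(K)$ and $p_Z(K)$ equal $e^{-\nu_C([K])}$ if $K\subset C\in y_0$, and both vanish if $y_0$ splits $K$. The same applies to the restrictions to $W$. This proves (a) and the ``if'' part of (b).

Suppose now that $\M^Y=\M^{\PHT(\Lambda)}$. Then $p_Y(K)=e^{-\Lambda([K])}>0$ for all windows $K$. So $y_0$ is trivial and $Y\eqd Y(\nu)$, where $\nu([K])=\Lambda([K])$ for all $K$. For a window $W$ put
\[
\mu_{\nu,W}:=\int_{[W]}\sum_{c\in T|W}\delta_c\,\nu(\dd T).
\]
For $K\subset W$ we have $\mu_{\nu,W}(\mathcal C_K)=\nu([W])-\nu([K])$, and hence $\mu_{\nu,W}=\mu_{\Lambda,W}$. Thus, for $\nu$-almost every $T\in[W]$, each cell of $T|W$ is the intersection of $W$ with a half-space. Taking $W=B_n$ and letting $n\to\infty$ shows that all cells of $T$ are half-spaces, so that $T$ is a hyperplane. The image of $\mu_{\nu,W}$ under the map sending a cell to the hyperplane that cuts it from $W$ is then $2\nu(\cdot\cap[W])$. The same holds for $\Lambda$, and so $\nu=\Lambda$.
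\end{proof}

For hyperplane measures, part (a) is Theorem~1 of \cite{ST}. Identifying a cell by the probabilities that it contains given convex sets is a known device in the STIT setting, cf.\ \cite{NW03,NW05}.

A stationary tessellation with bounded cells and finite cell intensity has a typical cell. Its law determines the cell intensity, which is the reciprocal of its mean volume, and hence the cell intensity measure. We obtain a converse to Corollary~1 of \cite{ST}.

\begin{corollary}
Let $Y$ be stationary and iteration infinitely divisible, with bounded cells and finite cell intensity. Its typical cell is distributed as that of its companion. It is distributed as the typical cell of a stationary Poisson hyperplane tessellation $\PHT(\Lambda)$ if and only if $Y$ has the law of the STIT tessellation $Y(\Lambda)$.
\end{corollary}

We turn to faces. As the cells of $y_0$ can be treated separately, it is enough to consider $Y(t\nu)$. Let $\Facets(y)$ be the family of $(d-1)$-dimensional intersections of two cells of $y$. When $T$ splits a cell $c$ at time $s$, we call the members of $\Facets(T|c)$ \emph{maximal facets} with birth time $s$. For hyperplane measures they are the $(d-1)$-dimensional maximal polytopes of \cite{ST}. Let $\hat\F^{Y(t\nu,W)}$ be the intensity measure of the maximal facets born in $W$ up to time $t$, marked with their birth times.

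A facet of a Poisson superposition is \emph{simple} if exactly one member of the Poisson process separates the two adjacent cells. Let $\F^{Z(s\nu,W)}$ be the intensity measure of the simple facets of $Z(s\nu,W)$. We call $\nu$ \emph{diffuse} if, for every hyperplane $H$, $\nu$-almost no tessellation has a facet in $H$. In that case (\ref{eqMECKE}) shows that almost surely no two members of the process have facets in a common hyperplane, so all facets are simple.

\begin{theorem}\label{thmFACET}
For every L\'evy measure $\nu$, every window $W$ and all $t>0$,
\[
\hat\F^{Y(t\nu,W)}=\int_0^t\frac1s\,\bigl[\F^{Z(s\nu,W)}\otimes\delta_s\bigr]\,\dd s .
\]
\end{theorem}

\begin{proof}
We follow the scheme of \cite[Theorem~2]{ST}. Let $\psi\ge0$ be measurable and put
\[
\Psi_s(c):=\int_{[W]}\sum_{h\in\Facets(T|c)}\psi(h,s)\,\nu(\dd T).
\]
The compensation formula for the jumps of the process and Theorem~\ref{thmCELL}(a) give
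\[
\int\psi\,\dd\hat\F^{Y(t\nu,W)}=\int_0^t\int\Psi_s\,\dd\M^{Y(s\nu,W)}\,\dd s=\int_0^t\int\Psi_s\,\dd\M^{Z(s\nu,W)}\,\dd s .
\]
Let $\eta$ have intensity $s\nu$. Two cells of the superposition are separated by $T\in\eta$ and by no other member exactly when they are distinct cells of $T|c$, for a cell $c$ of the superposition of $\eta-\delta_T$ in $W$. As $T$ and $c$ vary, the families $\Facets(T|c)$ thus list every simple facet once. By (\ref{eqMECKE}),
\[
\int\psi(h,s)\,\F^{Z(s\nu,W)}(\dd h)=s\int\Psi_s\,\dd\M^{Z(s\nu,W)},
\]
and the claim follows.
\end{proof}

Summing a test function over the $k$-faces of a facet gives the corresponding identity for $k$-faces, each counted once for every facet to which it belongs. For hyperplanes in general position this multiplicity is $(d-k)2^{d-k-1}$, which is the factor in \cite[Theorem~2]{ST}.

\section{Comparison beyond first order}\label{secORD}

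A tessellation and its companion subdivide a single cell at the same rates. They differ in that the companion subdivides several cells at once. We now determine the functionals on which this has a one-sided effect.

Fix a window $W$. Two refinements $y',y''$ of $y\in\T(W)$ are \emph{disjoint} if no cell of $y$ is split by both. A measurable function $f\colon\T(W)\to\R$ is \emph{supermodular} if
\begin{equation}\label{eqSM}
f(y')+f(y'')\le f(y)+f(y'\vee y'')
\end{equation}
for all $y$ and all disjoint refinements $y',y''$ of $y$. Refining one cell at a time and telescoping shows that it suffices to check (\ref{eqSM}) when $y'$ and $y''$ each split a single cell. Sums over cells, $\Sigma_\phi(y):=\sum_{c\in y}\phi(c)$, satisfy (\ref{eqSM}) with equality.

\begin{theorem}\label{thmORD}
Let $f\colon\T(W)\to[0,\infty)$ be measurable. If $f$ is supermodular, then
\begin{equation}\label{eqORD}
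\E f(Y|W)\le\E f(Z|W)
\end{equation}
for every iteration infinitely divisible tessellation $Y$ of a domain containing $W$, where $Z$ is the companion of $Y$. Conversely, if (\ref{eqORD}) holds for all iteration infinitely divisible tessellations of $W$, then $f$ is supermodular.
\end{theorem}

Both $\mathbf 1_{[K]}$ and $1-\mathbf 1_{[K]}$ satisfy (\ref{eqSM}) with equality. So (\ref{eqORD}) contains the identity $p_Y=p_Z$, and with it Theorem~\ref{thmCELL}(a), as its equality case.

\begin{proof}[Proof of Theorem~\ref{thmORD}]
Let $f$ be supermodular. It remains so as a function of the subdivision of one cell of $y_0|W$ when the others are frozen. By independence we may pass from $Y$ to $Z$ in one such cell at a time. It therefore suffices to treat $Y=Y(\nu)$. Put $\lambda=\nu([W])$ and
\[
u_s(y):=\E f\bigl(y\vee Z(s\nu,W)\bigr)\in[0,\infty].
\]

Let $y$ have cells $c_1,\dots,c_n$, and let $y_i$ arise from $y$ by subdividing $c_1,\dots,c_i$ by $T$. Apply (\ref{eqSM}) to $y_{i-1}$ and $y\vee_{c_i}T$ and add over $i=2,\dots,n$. This gives
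\[
\sum_{c\in y}f(y\vee_cT)\le(n-1)f(y)+f(y\vee T).
\]
For any $z\in\T(W)$, superposition with $z$ turns disjoint refinements of $y$ into disjoint refinements of $y\vee z$. Hence $f(\cdot\vee z)$ is supermodular too and satisfies the same inequality. Averaging over $z$ yields
\begin{equation}\label{eqKEY}
\sum_{c\in y}u_s(y\vee_cT)\le(n-1)u_s(y)+u_s(y\vee T).
\end{equation}

Let the members of the Poisson process that split $W$ arrive in time at rate $\lambda$. Conditioning on the first arrival gives
\[
e^{\lambda t}u_t(y)=f(y)+\int_0^te^{\lambda s}\int_{[W]}u_s(y\vee T)\,\nu(\dd T)\,\dd s .
\]
If $u_t(y)<\infty$, then $s\mapsto e^{\lambda s}u_s(y)$ is thus absolutely continuous on $[0,t]$. By the product rule, $e^{n\lambda s}u_s(y)$ has almost everywhere the derivative
\[
e^{n\lambda s}\int_{[W]}\bigl[(n-1)u_s(y)+u_s(y\vee T)\bigr]\nu(\dd T).
\]
Integrating and using (\ref{eqKEY}), we find
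\begin{equation}\label{eqSUPER}
u_t(y)\ge e^{-n\lambda t}f(y)+\int_0^te^{-n\lambda(t-s)}\sum_{c\in y}\int_{[W]}u_s(y\vee_cT)\,\nu(\dd T)\,\dd s .
\end{equation}
This inequality is trivially true if $u_t(y)=\infty$.

Now run the process of Section~\ref{secMARKOV} from $y$. Let $v^{(k)}_t(y)$ be the expectation of $f$ at time $t$ on the event that fewer than $k$ rings have occurred. Then $v^{(0)}=0$. Conditioning on the first ring shows that $v_t^{(k+1)}(y)$ is the right-hand side of (\ref{eqSUPER}) with $v^{(k)}$ in place of $u$. By induction, $v^{(k)}\le u$ for all $k$. There is no explosion, so monotone convergence at $t=1$ and $y=\{W\}$ gives (\ref{eqORD}).

For the converse, let $y'$ and $y''$ each split one cell of $y$, these two cells being distinct, and put $T=y'\vee y''$. By Proposition~\ref{propMEAN}, $\nu=a\delta_y+\delta_T$ is a L\'evy measure on $W$ for every $a>0$. Both $Y(\nu)$ and $Z(\nu)$ take values in the finite set $\{\{W\},y,y',y'',T\}$. Let $a\to\infty$ and put $q=1-e^{-1}$. In the limit, $Y(\nu)$ arises from $y$ by subdividing the two cells independently, each with probability $q$, while $Z(\nu)$ subdivides both together with probability $q$ and otherwise neither. Therefore
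\[
\E f(Z(\nu))-\E f(Y(\nu))\longrightarrow q(1-q)\bigl[f(y)+f(T)-f(y')-f(y'')\bigr],
\]
and (\ref{eqORD}) forces (\ref{eqSM}).
\end{proof}

The converse uses L\'evy measures that are not concentrated on hyperplanes. We do not claim that the class is also maximal for the tessellations $Y(\Lambda)$ alone.

Call a measurable real function $\phi$ on the windows in $W$ \emph{subadditive} if $\phi(c)\le\Sigma_\phi(y)$ for every tessellation $y$ of every such window $c$. Examples are $V_d^\alpha$ for $0\le\alpha\le1$ and $-V_d^\alpha$ for $\alpha\ge1$, where $V_d$ is the volume. All intrinsic volumes $V_j$ are subadditive as well. Indeed, $V_j$ is a multiple of the mean volume of $j$-dimensional projections, and the projections of the cells of $y$ cover that of $c$.

\begin{corollary}\label{corCX}
Let $\phi$ be subadditive and integrable with respect to $\M^{Y|W}$. Then $\Sigma_\phi(Y|W)$ is dominated by $\Sigma_\phi(Z|W)$ in convex order, that is,
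\[
\E g\bigl(\Sigma_\phi(Y|W)\bigr)\le\E g\bigl(\Sigma_\phi(Z|W)\bigr)\qquad\text{for all convex }g\colon\R\to\R .
\]
\end{corollary}

\begin{proof}
The means agree by Theorem~\ref{thmCELL}(a). Subtracting an affine function, we may thus assume $g\ge0$. At $y$, $y'$, $y''$ and $y'\vee y''$, the function $\Sigma_\phi$ takes values $x$, $x+\delta'$, $x+\delta''$ and $x+\delta'+\delta''$ with $\delta',\delta''\ge0$. By convexity, $g\circ\Sigma_\phi$ is supermodular.
\end{proof}

For a non-atomic locally finite hyperplane measure $\Lambda$, additivity of $V_j$ shows that $\Sigma_{V_j}(Y(\Lambda,W))-V_j(W)$ is the sum of $V_j$ over the maximal facets. Corollary~\ref{corCX} bounds the variance and every other convex moment of these sums by the Poisson values, with no isotropy or stationarity. For $j=d-1$ the Poisson quantity is compound Poisson. The total surface area $S$ of the maximal facets therefore satisfies
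\[
\E e^{\theta S}\le\exp\Bigl(\int_{[W]}\bigl(e^{\theta V_{d-1}(H\cap W)}-1\bigr)\Lambda(\dd H)\Bigr),\qquad\theta\in\R .
\]

Theorem~\ref{thmORD} also applies to functionals that are not built from sums.

\begin{corollary}
Let $\sigma$ be a measurable function on windows that increases under inclusion, such as the volume, diameter or inradius. Let $r\in\R$ and let $A\subset W$ be compact. Each of the events
\[
\Bigl\{y:\max_{c\in y}\sigma(c)\le r\Bigr\},\qquad\Bigl\{y:\min_{c\in y}\sigma(c)>r\Bigr\},\qquad\{y:\partial y\cap A=\varnothing\}
\]
is at most as likely for $Y|W$ as for $Z|W$.
\end{corollary}

\begin{proof}
We check that the indicators are supermodular. Each is monotone under refinement, so (\ref{eqSM}) holds if at most one of $y',y''$ belongs to the event. Suppose that both do. By disjointness, every cell of $y$ and every cell of $y'\vee y''$ is a cell of $y'$ or of $y''$. Moreover, $\partial y\subset\partial(y'\vee y'')=\partial y'\cup\partial y''$. So $y$ and $y'\vee y''$ belong to the event as well.
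\end{proof}

Thus, although the two models have the same cell intensity measure, the largest cell of a STIT tessellation in a window is stochastically larger than that of the Poisson hyperplane tessellation, and the smallest is stochastically smaller. For the largest inradius in the isotropic planar case, asymptotic results are given in \cite{CN}.

\section{Typical maximal polytope distributions}\label{secTYP}

Let $\nu$ be a translation-invariant L\'evy measure on $\R^d$ such that $Z(s\nu)$ almost surely has bounded cells for every $s>0$. For a tessellation $T$, let $E(T)\supset\partial T$ be the union of the affine hulls of the non-empty intersections of two distinct cells. This is a countable union of proper flats. The quantity $\nu(\{T:x\in E(T)\})$ does not depend on $x$, and by Tonelli's theorem its integral over $x\in\R^d$ is zero. Hence
\begin{equation}\label{eqNULL}
\nu(\{T:x\in E(T)\})=0\qquad\text{for all }x\in\R^d .
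\end{equation}
In particular, $\nu$ is diffuse.

Fix $k\in\{0,\dots,d-1\}$. The \emph{maximal $k$-polytopes} are the $k$-faces of the maximal facets, marked with the birth times of those facets. Here, and for the $k$-faces of facets of $Z(s\nu)$, a face is counted once for every facet to which it belongs. Apply Theorem~\ref{thmFACET} to the faces lying in the interior of $W$ and let $W$ increase to $\R^d$. The corresponding intensity measures then satisfy
\begin{equation}\label{eqKFACE}
\hat\F_k^{Y(t\nu)}=\int_0^t\frac1s\,\bigl[\F_k^{Z(s\nu)}\otimes\delta_s\bigr]\,\dd s .
\end{equation}
Let $m(g)$ be the lexicographically smallest point of a polytope $g$. Define the intensity $\lambda_k(s)$ and, when it is finite, the typical face distribution $\Q_k^{Z(s\nu)}$ by
\[
\lambda_k(s)\,\Q_k^{Z(s\nu)}(\cdot)=\F_k^{Z(s\nu)}\bigl(\{g:m(g)\in[0,1]^d,\ g-m(g)\in\cdot\}\bigr).
\]
The distribution $\hat\Q_k$ of the typical marked maximal $k$-polytope of $Y(t\nu)$ is defined from $\hat\F_k^{Y(t\nu)}$ in the same way.

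\begin{theorem}\label{thmTYP}
If $\lambda_k(1)<\infty$, there are constants $a_1,\dots,a_d\ge0$ such that $\lambda_k(s)=\sum_{j=1}^da_js^j$ for all $s>0$, and
\[
\hat\Q_k=\int_0^tb(s)\,\bigl[\Q_k^{Z(s\nu)}\otimes\delta_s\bigr]\,\dd s,\qquad
b(s)=\frac{\sum_{j=1}^da_js^{j-1}}{\sum_{j=1}^da_jt^j/j}.
\]
In particular, the law of the birth time is a mixture of the beta distributions on $(0,t)$ with parameters $j$ and $1$, where $j=1,\dots,d$.
\end{theorem}

\begin{proof}
Let $n(v,y)$ be the number of pairs $(h,g)$ in which $h$ is a facet of $y$ and $g$ is a $k$-face of $h$ with lexicographically smallest point $v$. By convexity, $n(v,y)$ depends only on $y$ in an arbitrarily small neighbourhood of $v$. So $n(v,Z(s\nu))=n(v,T_1\vee\dots\vee T_j)$, where $T_1,\dots,T_j$ are the members $T$ of the Poisson process with $v\in\partial T$.

We have $\lambda_k(s)=\E\sum_{v\in[0,1]^d}n(v,Z(s\nu))$. Sort this sum according to $T_1,\dots,T_j$ and apply (\ref{eqMECKE}). The condition that no further member has $v$ on its boundary holds with probability one, by (\ref{eqNULL}). Thus $\lambda_k(s)=\sum_{j\ge1}a_js^j$ with
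\[
a_j=\frac1{j!}\int\sum_{v\in[0,1]^d\cap\partial T_1\cap\dots\cap\partial T_j}n(v,T_1\vee\dots\vee T_j)\;\nu^j(\dd(T_1,\dots,T_j)).
\]
By (\ref{eqNULL}), for any fixed flat and $\nu$-almost every $T$, none of the flats that make up $E(T)$ contains it. By induction, $E(T_1)\cap\dots\cap E(T_j)$ is for $\nu^j$-almost all tuples a countable union of flats of dimension at most $d-j$. It is empty for $j>d$, and so $a_j=0$ for these $j$. The other coefficients are finite because $\lambda_k(1)$ is, and they are not all zero because the cells are bounded. Inserting $\lambda_k(s)$ into (\ref{eqKFACE}) and normalizing gives the formula for $\hat\Q_k$.
\end{proof}

Fewer than $d$ hyperplanes create no vertex. For a hyperplane measure only $a_d$ is therefore non-zero, and $b(s)=d\,s^{d-1}/t^d$, which is Theorem~3 and Corollary~3 of \cite{ST}.

\begin{remark}
Lower-order terms do occur. In the plane, let $\nu$ be the sum of the isotropic line measure with length intensity $1$ and the law of the Poisson--Voronoi tessellation with cell intensity $1$. The latter has edge intensity $3$ and length intensity $2$, see \cite[Section~10.2]{SW}. For $k=1$ this gives $a_1=3$. Two independent isotropic segment systems with length intensities $L$ and $L'$ cross with intensity $2LL'/\pi$, and each crossing is the smallest point of two edges. With $L=L'=3$ we get $a_2=18/\pi$. The birth time of the typical maximal segment thus has the density
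\[
b(s)=\frac{\pi+6s}{\pi t+3t^2},\qquad0<s<t,
\]
in place of the density $2s/t^2$ for planar STIT tessellations.
\end{remark}

\end{document}
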